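\documentclass[preprint,pra]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Factorized Doppler shift in free fall: Kerr--Newman geometry and a
characterization of Schwarzschild geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Doppler shift splits into gravitational, time-dilation and classical
factors when the receiver moves along the light ray. In free fall this is known
to persist on the radial lines of Schwarzschild spacetime and on the axis of
Kerr spacetime. We give a necessary and sufficient condition for its
persistence in any stationary field and solve it for all rotating Kerr--Newman
black holes. Besides the axis there is exactly one solution: the retrograde
photon circle, travelled by the observer in the prograde sense. We then prove a
converse of the Schwarzschild result, assuming no spatial symmetry. In any
other asymptotically flat stationary vacuum field of nonzero mass, the rays
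from infinity which admit such a fall form at most a one-parameter family.
\end{abstract}

\maketitle

A moving observer who receives light from a static source records a
gravitational shift, a time dilation and a classical Doppler shift at once.
Radosz, Augousti and Ostasiewicz \cite{rao1} showed that in Schwarzschild
geometry these appear as three separate factors if the observer moves
tangentially to the ray, and later extended the formula to moving sources
\cite{rao2} (see also \cite{rao3}, and \cite{cisneros} for orbiting sources in
Kerr-type metrics). Tangency can always be arranged at one instant, and it can
be maintained with an engine. Whether it survives in {\it free fall\/} depends
on the field. The examples given in \cite{rao1,rao2} are radial fall in
Schwarzschild geometry and axial fall in Kerr geometry. In this paper we obtain
the general condition for such a fall (I). We find all its solutions for
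Kerr--Newman black holes, including one off the axis (II). Finally we prove
that, among isolated stationary vacuum fields of nonzero mass, only
Schwarzschild's has such falls for a set of source directions of nonzero solid
angle (III).

The line element of a stationary spacetime, in the region where static
observers exist, can be written as
\begin{equation}
  ds^2=f\,(dt+A_idx^i)^2-f^{-1}\gamma_{ij}dx^idx^j,\qquad f>0,
\label{metric}
\end{equation}
with $f$, $A_i$, $\gamma_{ij}$ independent of $t$. The {\it path\/} of a world
line is the curve $x^i$, and a {\it ray\/} is the path of a null geodesic.
Until further notice, vector operations refer to $\gamma_{ij}$. We normalize
the affine parameter of every geodesic by $f(\dot t+A\cdot\dot x)=1$ and denote
the squared norm of its tangent by $m$. Thus $m=0$ for light, and $m=1/E^2$ for
an observer of energy $E$ per unit mass. A static observer assigns to the
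latter the Lorentz factor $E/\sqrt f$, that is, a speed given by
\begin{equation}
  v^2=1-mf=|\dot x|^2.
\label{speed}
\end{equation}

Suppose that a static source, placed where $f=f_1$, emits the frequency
$\omega_1$. A receiver moving at an angle $\vartheta$ to the ray measures
\begin{equation}
  \frac{\omega^*}{\omega_1}=\sqrt{\frac{f_1}{f}}\;
  \frac{1-|v|\cos\vartheta}{\sqrt{1-v^2}}.
\end{equation}
For $v\neq0$ this takes the factorized form of \cite{rao1},
\begin{equation}
  \frac{\omega^*}{\omega_1}=\sqrt{\frac{f_1}{f}}\;\frac{\sqrt{1-v^2}}{1+v},
\label{factor}
\end{equation}
precisely when $\cos\vartheta=\pm1$. Here and below $v$ carries a sign, and is
positive for motion in the direction of the light.

We call a ray {\it shared\/} if some arc of it is also the path of a freely
falling observer. That observer finds (\ref{factor}) at every instant for light
sent along the ray. Conversely, let (\ref{factor}) hold during an interval of a
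fall, for light from a static source. Away from caustics, the rays forming a
given image of the source define a smooth direction field. The observer's path
is an integral curve of this field, so it is an arc of one of the rays. The
problem is therefore to find the shared rays.

Elimination of $\dot t$ gives the standard reduced Lagrangian
$(|\dot x|^2+1)/2f-A\cdot\dot x$ (see \cite{chanda} for its Jacobi--Maupertuis
form). Let $T$ be the unit tangent of a path and $\kappa=\nabla_TT$ its
curvature vector, and put $W=-f^2\,{\rm curl}\,A$. For $\dot x=vT$, $v\ne0$,
the tangential equation of motion is equivalent to (\ref{speed}) with constant
$m$. The normal one reads
\begin{equation}
  fv^2\kappa=-\tfrac12(1+v^2)\nabla_\perp f+v\,T\times W,
\label{normal}
\end{equation}
where $\perp$ denotes the part orthogonal to $T$. Such a splitting in powers of
the velocity is familiar from the theory of inertial forces \cite{fhp}. A ray
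obeys (\ref{normal}) with $v=1$. Eliminating $\kappa$ between the two equations
and dividing by $1-v$, we obtain the criterion:

(I) {\it An arc of a ray is the path of a free fall with parameter $m>0$ and
velocity $v=\pm\sqrt{1-mf}\neq0$ if and only if, along the arc,}
\begin{equation}
  \nabla_\perp f=\lambda\,T\times W,\qquad \lambda=\frac{2v}{1+v}.
\label{criterion}
\end{equation}
The limiting value $\lambda=1$, which no observer attains, gives Perj\'es's
equation for eigenrays; vacuum fields with geodesic eigenrays were studied in
\cite{perjes,kota}. In the present problem $\lambda$ varies along the ray, and
the energy may differ from one ray to another.

Which rays are shared in the field of a rotating black hole? Take the
Kerr--Newman metric in Boyer--Lindquist coordinates, with mass $M$, charge $q$,
rotation parameter $a>0$ and $a^2+q^2\le M^2$. Put
\begin{gather}
  y=\sin^2\theta,\qquad \Sigma=r^2+a^2-a^2y,\qquad
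  \Delta=r^2-2Mr+a^2+q^2,\nonumber\\
  \mu=1-f=\frac{2Mr-q^2}{\Sigma},\qquad w=\sqrt{Mr-q^2}.
\end{gather}
We work outside the horizon $r=r_+$ and the ergoregion, so that $0<f<1$.

(II) {\it Off the axis, a given ray and the path of a given free fall can be
tangent only on at most three mirror pairs of circles of constant $r$ and
$\theta$. The only shared rays are the axis and the equatorial retrograde
photon circle, $\sqrt\Delta=w+a$. On that circle the observer moves in the
prograde sense, with}
\begin{equation}
  v=-\frac{w+a}{w+3a}.
\label{vcircle}
\end{equation}

To prove this we use two of Carter's first integrals \cite{carter}. In our
normalization they are
\begin{eqnarray}
  \Delta\,y\,\dot\varphi&=&a\mu y+Lf,
\label{phidot}\\
  y\,\Sigma^2\dot\theta^2&=&Ky-ma^2y(1-y)-(L-ay)^2\nonumber\\
  &=&(m-1)a^2y^2+Cy-L^2,
\label{thetadot}
\end{eqnarray}
where $L$ and $K$ are constants and $C=K-ma^2+2aL$. Let the index $0$ refer to
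the light and the index $1$ to the observer. At a point of tangency
$\dot x_1=v\dot x_0$, by (\ref{speed}). Insert (\ref{phidot}) into
$\dot\varphi_1=v\dot\varphi_0$ and use $mf=1-v^2$, $m\mu=m-1+v^2$. The result
is
\begin{equation}
  (m-1+v^2)\,ay=(1+v)(vL_0-L_1).
\label{tan1}
\end{equation}
In the same way $\dot\theta_1^2=v^2\dot\theta_0^2$ gives
\begin{equation}
  (m-1+v^2)a^2y^2+(C_1-v^2C_0)y+v^2L_0^2-L_1^2=0.
\label{tan2}
\end{equation}
Multiplying (\ref{tan2}) by $(1+v)/y$ and using (\ref{tan1}) in the first and
last terms removes the position altogether:
\begin{eqnarray}
  P(v)&\equiv&a(1+v)^2(vL_0-L_1)+(1+v)(C_1-v^2C_0)\nonumber\\
  &&{}+a(m-1+v^2)(vL_0+L_1)=0.
\label{cubic}
\end{eqnarray}

This cubic cannot vanish identically. Its leading coefficient is $-K_0$, and
$P(-1)=am(L_1-L_0)$, so $P\equiv0$ would require $K_0=0$ and $L_1=L_0$. With
$K_0=0$, Eq.~(\ref{thetadot}) for the light forces $L_0=ay\ne0$.
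Equation (\ref{tan1}) then gives $m=0$, which is impossible for the observer.
Hence $v$ takes at most three values. Each value fixes $f$ through
(\ref{speed}), and fixes $y$ through (\ref{tan1}) because $m\mu>0$. It then
fixes $r$, since
\begin{equation}
  \partial_rf=2\,(Mr^2-q^2r-Ma^2\cos^2\theta)/\Sigma^2>0
  \quad\mbox{for }r>M.
\end{equation}
This proves the first assertion of (II).

A shared arc off the axis must therefore lie on one circle, where $\dot t$ and
$\dot\varphi\neq0$ are constant. With $\chi=\dot t-ay\dot\varphi$, the squared
norm of the tangent is ${\cal N}=\dot t^2-(r^2+a^2)y\dot\varphi^2-\mu\chi^2$.
The motion is geodesic if and only if
$\partial_r{\cal N}=\partial_\theta{\cal N}=0$ at fixed $\dot t$,
$\dot\varphi$. Now
\begin{equation}
  -\partial_y{\cal N}=(r^2+a^2)\dot\varphi^2-2a\mu\dot\varphi\chi
  +a^2\mu\chi^2/\Sigma
\end{equation}
is a positive definite form, its determinant being $a^2\mu\Delta/\Sigma$. The
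circle is thus equatorial. There $\partial_r{\cal N}=0$ gives
$\dot\varphi=\pm\chi w/r^2$, and we recover the usual circular orbits (see
\cite{bpt} for $q=0$), with
\begin{equation}
  r^2{\cal N}_\pm/\chi^2=\Delta-(w\mp a)^2.
\label{norms}
\end{equation}
One of the two is null and the other timelike exactly when $\Delta=(w+a)^2$.
The function $\Delta-(w+a)^2=r^2-3Mr+2q^2-2aw$ is convex, negative at $r_+$ and
positive at large $r$, so it has just one zero with $r>r_+$. At that radius
$f=w(w+2a)/r^2>0$, so the circle lies outside the ergoregion. The normalization
$f\chi+a\dot\varphi=1$ gives $\dot\varphi_1=1/(w+3a)$ and
$\dot\varphi_0=-1/(w+a)$, whose ratio is (\ref{vcircle}). Finally, the axis is
shared by symmetry, and (II) is proved.

For a static source on this circle the gravitational factor in (\ref{factor})
is $1$, and the orbiting observer measures
\begin{equation}
  \frac{\omega^*}{\omega_1}=\sqrt{2+\frac wa}.
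\end{equation}
In the extreme Kerr field $r=4M$, $v=-3/5$, and the frequency is doubled. This
is a freely falling counterpart of the constrained motion on the photon sphere
considered in \cite{rao1}. It disappears at $a=0$. In that case, taking the
plane of the ray as the equator, (\ref{tan1}) becomes $vL_0=L_1$. A nonradial
shared arc would have constant $v$ and hence constant $r$, which (\ref{norms})
excludes. For $a=0$ the shared rays are thus exactly the radial ones.

The shared rays fill Schwarzschild space, and an arbitrarily small Kerr
rotation destroys all the radial ones except the axis. Could some other choice
of multipole moments restore them? It cannot:

(III) {\it Let a stationary vacuum region with $f>0$ contain an asymptotically
flat end of mass $M\neq0$. Suppose that the field is not Schwarzschild near
infinity. Then the shared rays which come from or go to infinity form at most a
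one-parameter family. Their asymptotic directions lie on an algebraic curve of
the celestial sphere, and the rays cover a set of zero volume.}

Here an algebraic curve is the zero set of a polynomial which does not vanish
identically on the sphere. The shared arc may be arbitrarily short and lie in
the strong field, and the observer's energy may depend on the ray in any way.

In vacuum $W=\nabla\psi$ locally, and also throughout the end, and the field
equations are \cite{geroch}
\begin{gather}
  f\nabla^2f=|\nabla f|^2-|\nabla\psi|^2,\qquad
  f\nabla^2\psi=2\nabla f\cdot\nabla\psi,\nonumber\\
  2f^2R_{ij}(\gamma)=\partial_if\,\partial_jf+\partial_i\psi\,\partial_j\psi.
\label{vacuum}
\end{gather}
We need three known facts about their solutions. First, they are analytic
\cite{mzh}. Second, to any prescribed order, an asymptotically flat solution
has coordinates in which $f$, $\psi$ and $\gamma_{ij}$ expand in powers of
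$1/r$, where now $r=|x|$. The coefficients are smooth functions of $n=x/r$, the
remainders may be differentiated, and the expansions begin with
$f=1-2M/r+O(r^{-2})$, $\psi=O(r^{-2})$, $\gamma_{ij}=\delta_{ij}+O(r^{-2})$
\cite{sb}. Third, each multipole moment is fixed by finitely many terms of
these expansions, and the moments determine the solution near infinity
\cite{sb,bs,kundu}.

We start by isolating the first deviation from the Schwarzschild solution,
which in isotropic coordinates is
\begin{equation}
  f_0=\left(\frac{1-M/2r}{1+M/2r}\right)^2,\qquad \psi=0,\qquad
  \gamma^0_{ij}=\left(1-\frac{M^2}{4r^2}\right)^2\delta_{ij}.
\end{equation}
Assume that $f-f_0$, $\psi$ and $\gamma-\gamma^0$ are $O(r^{-k})$, as is the
case for $k=2$. By (\ref{vacuum}), the $r^{-k}$ terms of $f-f_0$ and $\psi$ are
flat harmonic functions. The $r^{-k}$ term of $\gamma-\gamma^0$ has zero
linearized Ricci tensor, and hence zero linearized curvature. Since punctured
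three-space is simply connected, this term equals
$\partial_iX_j+\partial_jX_i$ for some $X$. We may take $X$ homogeneous of
degree $1-k$, because $(x\cdot\partial+k-1)X$ is a Euclidean Killing field and
the operator in brackets is invertible on such fields. The coordinate change
generated by $X$ removes the term, and alters $f$ and $\psi$ only at order
$r^{-k-1}$. For $k=2$ a translation also removes the dipole term of $f$, since
$M\ne0$.

If both harmonic terms now vanish, we repeat the step with $k+1$. The process
must stop, for otherwise all moments would be those of Schwarzschild. Thus for
some $l\ge1$
\begin{gather}
  f=f_0+\frac{Q(n)}{r^{l+1}}+O(r^{-l-2}),\qquad
  \psi=\frac{S(n)}{r^{l+1}}+O(r^{-l-2}),\nonumber\\
  \gamma=\gamma^0+O(r^{-l-2}),
\label{form}
\end{gather}
where $Q$ and $S$ are spherical harmonics of degree $l$, not both zero. The
value $l=1$ corresponds to nonzero angular momentum, and then $Q=0$.

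Next we carry condition (\ref{criterion}) from the shared arc out to infinity.
It can be written as $\alpha=v\beta$, where $\alpha=\nabla_\perp f$ and
$\beta=2T\times W-\alpha$ are analytic along the ray. The relations
\begin{equation}
  \alpha\times\beta=0,\qquad |\alpha|^2=(1-mf)|\beta|^2
\end{equation}
therefore hold on the whole ray. If $\beta\equiv0$, then $\alpha\equiv0$ and
(\ref{criterion}) holds for every $\lambda$; in this case we may take $m=1/2$.
Otherwise $v=\alpha\cdot\beta/|\beta|^2$ is meromorphic along the ray and has
the analytic square $1-mf$. It is then analytic, and (\ref{criterion}) holds
throughout. Since $f\to1$, we have $m\le1$, and two possibilities remain. For
$m=1$, which requires $M>0$,
\begin{equation}
  \lambda(r)=\pm2\sqrt{2M/r}+O(r^{-1}).
\label{parabolic}
\end{equation}
For $m<1$ the velocity has a limit with $0<|v_\infty|<1$. Writing from now on
$\lambda$ for the limit of $\lambda(r)$, so that $\lambda\neq0,1$, we get from
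(\ref{speed})
\begin{equation}
  \lambda(r)=\lambda+\frac{\lambda_1}{r}+O(r^{-2}),\qquad
  \lambda_1=\frac{2M(1-v_\infty)}{v_\infty(1+v_\infty)}
  =\frac{2M(1-\lambda)(2-\lambda)}{\lambda}.
\label{hyperbolic}
\end{equation}

It suffices to treat outgoing rays, because reversing both $T$ and $\psi$
preserves (\ref{normal}), (\ref{criterion}) and (\ref{vacuum}). From here on,
vector operations are Euclidean. Let $e$ be the unit tangent of the ray,
$\sigma$ its arc length, and $\nu=(1-M^2/4r^2)/f_0$ the Schwarzschild
refractive index. By (\ref{form}), the ray equation is
\begin{equation}
  \frac{d(\nu e)}{d\sigma}=\nabla\nu+F(x,e),\qquad F=O(r^{-l-2}).
\label{ray}
\end{equation}
On an escaping ray $d(x\cdot e)/d\sigma=1+O(1/r)$, whence $e\cdot n\to1$. In
terms of $\Lambda=\nu\,x\times e$ we have
\begin{equation}
  e=(e\cdot n)\,n+\frac{\Lambda\times n}{\nu r},\qquad
  \frac{dn}{dr}=\frac{\Lambda\times n}{\nu r^2\,e\cdot n},\qquad
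  \frac{d\Lambda}{dr}=\frac{x\times F}{e\cdot n}.
\label{system}
\end{equation}
Integration gives, with $p=n_\infty\times\Lambda_\infty$,
\begin{equation}
  \Lambda=\Lambda_\infty+O(r^{-l}),\qquad
  n=n_\infty+\frac pr+O(r^{-2}),\qquad e=n_\infty+O(r^{-2}).
\label{asym}
\end{equation}
When $1/r$ is taken as the independent variable in (\ref{system}), the right
hand sides are bounded and locally Lipschitz in $(n,\Lambda)$, uniformly as
$1/r\to0$. By Gronwall's inequality the data $(n_\infty,\Lambda_\infty)$
determine the ray, which depends on them in a locally Lipschitz way. So (III)
will follow once we show that the data of the shared rays lie in a
semialgebraic set of dimension at most one.

Take the vector product of (\ref{criterion}) with $T$. The metric $\gamma$ is
conformally flat up to $O(r^{-l-2})$, and $\nabla f=O(r^{-2})$, so
\begin{equation}
  e\times\nabla f+\lambda(r)\nabla_\perp\psi=O(r^{-l-4}).
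\label{euclid}
\end{equation}
The Schwarzschild part of the first term is
\begin{equation}
  e\times\nabla f_0=-\frac{f_0'}{\nu r}\Lambda
  =-\frac{2M}{r^3}\left(1-\frac{4M}{r}+O(r^{-2})\right)\Lambda.
\label{schw}
\end{equation}
Let $D$ denote the gradient on the unit sphere. In the expansions along the ray
that follow, functions on the sphere are evaluated at $n_\infty$, which we
write simply as $n$. Equations (\ref{form}), (\ref{asym}) and (\ref{euclid})
give
\begin{equation}
  \frac{f_0'}{\nu r}\Lambda_\infty=
  \frac{n\times DQ+\lambda(r)DS}{r^{l+2}}+O(r^{-l-3}).
\label{leading}
\end{equation}

Suppose first that $l\ge2$. Then (\ref{leading}) gives $\Lambda_\infty=0$, and
consequently $n\times DQ+\lambda(r)DS=O(1/r)$. In case (\ref{parabolic}) this
means $DQ=DS=0$. In case (\ref{hyperbolic}) it means $n\times DQ=-\lambda DS$
with $\lambda\neq0$. If one of the two harmonics vanishes identically, $n$ is
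therefore a critical point of the other, and such points lie on an algebraic
curve. If neither does, $n$ satisfies
\begin{equation}
  DQ\cdot DS=0.
\label{orth}
\end{equation}
This is not an identity on the sphere. If it were, $QS$ would be an
eigenfunction of $-D^2$ with eigenvalue $2l(l+1)\ne2l(2l+1)$, and would have no
harmonic component of degree $2l$. The irreducible polynomial $|x|^2$ would
then divide the product of the harmonic polynomials $r^lQ$ and $r^lS$, and
hence one of them. But no nonzero harmonic polynomial is divisible by $|x|^2$.
This proves (III) for $l\ge2$.

Now let $l=1$. Write $S=j(n)={\bf j}\cdot n$, where ${\bf j}\neq0$ is, up to
sign, twice the angular momentum. In case (\ref{parabolic}),
Eq.~(\ref{leading}) gives $\Lambda_\infty=0$ and $Dj=0$, which leaves at most
two rays. In case (\ref{hyperbolic}) it gives only
\begin{equation}
  \Lambda_\infty=\frac{\lambda}{2M}Dj,\qquad p=\frac{\lambda}{2M}\,n\times Dj.
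\label{impact}
\end{equation}
At this order, then, a suitable impact vector balances the dragging in every
direction, and we must go one order further.

Equations (\ref{vacuum}) now read $\nabla^2(f-f_0)=O(r^{-6})$ and
$\nabla^2\psi=-8Mj/r^5+O(r^{-6})$. Therefore
\begin{equation}
  f=f_0+\frac{Q_2}{r^3}+O(r^{-4}),\qquad
  \psi=\frac{j}{r^2}+\frac{S_2-2Mj}{r^3}+O(r^{-4}),
\end{equation}
where $Q_2$ and $S_2$ are harmonics of degree two, possibly zero. By
(\ref{normal}), the force in (\ref{ray}) is $F=e\times\nabla\psi+O(r^{-4})$.
Hence $d\Lambda/dr=-Dj/r^2+O(r^{-3})$ and
$\Lambda=\Lambda_\infty+Dj/r+O(r^{-2})$. With (\ref{asym}) and (\ref{schw}) we
find along the ray
\begin{eqnarray}
  e\times\nabla f&=&-\frac{2M\Lambda_\infty}{r^3}
  +\frac{8M^2\Lambda_\infty-2MDj+n\times DQ_2}{r^4}+O(r^{-5}),\nonumber\\
  \nabla_\perp\psi&=&\frac{Dj}{r^3}+\frac{DS_2-2MDj-3jp}{r^4}+O(r^{-5}).
\end{eqnarray}
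Substitute these into (\ref{euclid}) and use (\ref{hyperbolic}) and
(\ref{impact}). At order $r^{-4}$ the coefficient of $Dj$ is
$\lambda_1-2M(1-\lambda)=4M(1-\lambda)^2/\lambda$, and the full condition is
\begin{equation}
  V_\lambda(n)\equiv n\times D\left(Q_2-\frac{3\lambda^2}{4M}j^2\right)
  +D\left(\lambda S_2+\frac{4M(1-\lambda)^2}{\lambda}\,j\right)=0.
\label{obstruction}
\end{equation}
As a check, the Kerr field has $j=\pm2Ma\cos\theta$,
$Q_2=Ma^2(3\cos^2\theta-1)$ and $S_2=0$. For $\lambda\ne1$ the zeros of
$V_\lambda$ are then the two poles, in agreement with (II). For $\lambda=1$ it
vanishes identically, as it should, because the Kerr eigenrays are the
principal null geodesics.

Since $\lambda$ may depend on the direction, it is not enough to know that
$V_\lambda\not\equiv0$. We must exclude curves of zeros which sweep out an area
as $\lambda$ varies. For this purpose consider any field
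\begin{equation}
  V=n\times DG+D(H+g\cdot n),\qquad g\neq0,
\label{field}
\end{equation}
where $G=G_{ik}n^in^k$ and $H$ are quadratic forms, and choose the third axis
along the vector $g$. We claim that {\it if $V$ has infinitely many zeros, then
either the trace-free part of $G_{ik}$ has zero determinant, or}
\begin{equation}
  (G_{11}-G_{33})(G_{22}-G_{33})-G_{12}^2=-\tfrac14|g|^2.
\label{minor}
\end{equation}

Use a stereographic coordinate $\zeta$ in which $n\times{}$ acts as
multiplication by $i$. The $\zeta$-component of a gradient $Du$ is
$\frac12(1+|\zeta|^2)^2\partial u/\partial\bar\zeta$. The fields
$D(b\cdot n)+n\times D(b'\cdot n)$, with real vectors $b$ and $b'$, are exactly
those whose $\zeta$-component is a polynomial in $\zeta$ of degree at most two.
By the product rule, $\Pi=(1+|\zeta|^2)V^\zeta$ is then a polynomial of degree
at most three in $\zeta$ and at most one in $\bar\zeta$. It is nonzero, because
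${\rm div}\,V$ has the odd part $-2g\cdot n$.

If $\Pi$ has infinitely many zeros, so has one of its irreducible factors. This
factor shares those zeros with its complex conjugate, and by B\'ezout's theorem
the two are proportional. The factor can thus be taken real, and it has the
same degree, necessarily one, in both variables. In other words it is
$(1+|\zeta|^2)(c_0+c\cdot n)$ for a real number $c_0$ and a real vector $c$.
The remaining factor of $\Pi$ is a polynomial in $\zeta$ alone, of degree at
most two. Hence
\begin{equation}
  V=(c_0+c\cdot n)\left[D(b\cdot n)+n\times D(b'\cdot n)\right].
\end{equation}
We expand this by means of the identity
\begin{equation}
  2(c\cdot n)D(b\cdot n)=D[(c\cdot n)(b\cdot n)]+n\times D[(b\times c)\cdot n]
\end{equation}
and compare with (\ref{field}). The gradient and curl potentials of a field on
the sphere are unique up to constants. Separating their even and odd parts
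gives
\begin{equation}
  G=\tfrac12(c\cdot n)(b'\cdot n)+{\rm const},\qquad
  2c_0b'=c\times b,\qquad g=c_0b+\tfrac12\,c\times b'.
\end{equation}
If $c_0\ne0$, then $c\cdot b'=0$. The trace-free part of $G_{ik}$ is then
$(c_ib'_k+b'_ic_k)/4$, which has rank at most two. If $c_0=0$, then $c$ and
$b'$ are orthogonal to $g$, and the left hand side of (\ref{minor}) equals
$-|c\times b'|^2/16=-|g|^2/4$. The claim is proved.

For the field (\ref{obstruction}) we have $G=Q_2-3\lambda^2j^2/4M$ and
$g=4M(1-\lambda)^2{\bf j}/\lambda\neq0$. The determinant of the trace-free part
of $G_{ik}$ is a polynomial in $\lambda$ of degree six, with leading
coefficient $-\frac2{27}(3|{\bf j}|^2/4M)^3\ne0$. In (\ref{minor}) the left
hand side is a polynomial in $\lambda$, while the right hand side is a rational
function with a pole at $\lambda=0$. Each alternative therefore holds for only
finitely many $\lambda$. At those values the zeros of $V_\lambda$ lie on an
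algebraic curve, and at all other values $\lambda\ne0,1$ they are finite in
number. The solutions $(n,\lambda)$ of (\ref{obstruction}) with
$\lambda\neq0,1$ thus form a semialgebraic set of dimension at most one. By
(\ref{impact}) so do the corresponding data $(n_\infty,\Lambda_\infty)$, and
the proof of (III) is complete.

The dimension in (III) cannot be lowered. In a static field with axial and
equatorial symmetry, such as Curzon's, each equatorial radial line is fixed by
two reflections and so is shared. The directions of these lines fill a great
circle.

More can be said about the purely classical law found in \cite{rao1}. On a
shared ray, (\ref{speed}) turns (\ref{factor}) into
\begin{equation}
  \frac{\omega^*}{\omega_1}=\frac{\sqrt{mf_1}}{1+v},
\end{equation}
which is $1/(1+v)$ when $mf_1=1$. For a source at infinity this means $m=1$.
Then either (\ref{parabolic}) applies, or $\nabla_\perp\psi$ vanishes along the
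ray. When the angular momentum is nonzero, both alternatives give $Dj=0$. So in
any rotating field covered by (III), a fall from rest at infinity along the ray
of a distant source requires that source to lie in the direction of the angular
momentum or opposite to it, whatever the higher moments may be.

To summarize, a free fall keeps the Doppler shift in the factorized form
(\ref{factor}), away from caustics, exactly when it follows a ray satisfying
(\ref{criterion}). Outside the ergoregion of a rotating Kerr--Newman black hole
this happens on the axis and on one circle, and nowhere else. Among
asymptotically flat stationary vacuum fields of nonzero mass, it happens for a
set of distant sources of nonzero solid angle if and only if the field is
Schwarzschild near infinity.

\end{document}
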